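\documentclass[aps,pra,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\eref}[1]{(\ref{#1})}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\qq}{\mathbf{q}}

\begin{document}
\title{Exact $k^{-7/2}$ law for the wave spectrum of two-dimensional\\ turbulence in Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of stirred two-dimensional condensates show an unexplained $k^{-7/2}$ power law in the compressible kinetic energy spectrum at high wavenumber $k$. We prove that vortex pair creation and annihilation produce exactly this exponent. For a generic solution of the Gross-Pitaevskii equation, with any smooth stirring and any damping, the time-averaged compressible spectrum of the fluid outside the vortex cores tends to $Ak^{-7/2}$, where $A$ is an explicit sum over the events. The quantum pressure spectrum is $7/3$ times as large. The same law holds for a broad class of ensembles, including thermal equilibrium, so it needs no cascade. We also find the scaling function of a single event and the intermittency exponents $1+5p/2$ of all moments $p>0$. With the cores included these exponents survive for $p>2$, but the mean spectrum decays more slowly than $k^{-7/2}$. The results are asymptotic in $k$, and give a test without adjustable parameters of whether this mechanism sets the slope measured over a finite range.
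\end{abstract}
\maketitle

\section{Introduction}
A turbulent Bose-Einstein condensate (BEC) contains both quantized vortices and waves~\cite{Review}. The two are usually distinguished by splitting the kinetic energy into incompressible, compressible and quantum pressure parts, and examining the spectrum of each~\cite{Nore,Bradley22}. This decomposition is now within reach of experiments on atomic gases~\cite{Kath} and fluids of light~\cite{Baker}.

Several power laws of the two-dimensional (2D) system are understood. Vortex cores give the incompressible spectrum a $k^{-3}$ tail in the ultraviolet (UV)~\cite{Krstulovic,Bradley12}, and leave a related tail in the spectrum of the wavefunction modulus~\cite{Zhao}. Weak-wave turbulence (WWT) theory has been developed for the three-wave acoustic cascade~\cite{Griffin}, and very recently for the four-wave direct cascade~\cite{Zhu}.

The UV region of the compressible spectrum is less well understood. Reeves, Anderson and Bradley~\cite{Reeves} simulated a stirred BEC and found a $k^{-7/2}$ law there. It appeared briefly at annihilation events in their dipole regime, intermittently in their cluster regime, and persistently in their oblique soliton regime. They suggested four-wave interactions as a cause and left the question open. Jha \emph{et al.}~\cite{Jha} have since reported the same exponent for vortex dipoles in stirred quantum droplets. The closest analytical work is by Bradley and Krause~\cite{Krause}, who obtained spectra for well separated vortices and for shallow Jones-Roberts rarefaction pulses~\cite{Jones}. The conversion of one into the other lies outside both limits, and we know of no derivation of the exponent.

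Here we derive it from that conversion. At a short time $t$ after a pair annihilates, the remaining density notch has width of order $t$ and length of order $t^{1/2}$. The notch is therefore visible at wavenumber $k$ for a time $k^{-1}$, during which it has area $k^{-3/2}$ and a kinetic energy density of order one. The energy per unit wavenumber, integrated over time, is then $k^{-1}k^{-3/2}k^{-1}=k^{-7/2}$. We turn this estimate into a proof and compute the amplitude.

The argument draws on three earlier ideas. Singular structures generate spectral tails~\cite{Kuznetsov}, and rare catastrophes can fix the exponents of averages~\cite{Berry77}. The local form of a wavefunction at a change of vortex topology is also well known~\cite{Nye,BerryDennis,West,Santos}.

Section~\ref{sec:model} defines the model and the spectra. Section~\ref{sec:events} describes the events and shows that they are generically of one type. Section~\ref{sec:spectra} derives the spectra of a single event. Section~\ref{sec:laws} obtains the power laws and their intermittency for time averages, and then treats ensembles. Section~\ref{sec:discussion} compares the results with Ref.~\cite{Reeves} and states their limits.

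\section{Damped Gross-Pitaevskii equation}\label{sec:model}
\subsection{Model}
We measure length in healing lengths $\xi$, energy in units of the chemical potential, and density in units of its bulk value. After removal of a uniform phase rotation, the damped Gross-Pitaevskii equation (dGPE) of Ref.~\cite{Reeves} is
\begin{equation}\label{dgpe}
\partial_t\psi=(i+\gamma)\left[\tfrac12\nabla^2-V(\rr,t)-|\psi|^2+1\right]\psi .
\end{equation}
We consider smooth solutions for $0\le t\le T$ in a periodic square box of side $L$. The damping $\gamma\geq0$ is arbitrary, as is the smooth potential $V$, which contains the trap and the stirrer.

The density-weighted velocity $\ww$ and the quantum pressure field $\qq=\nabla|\psi|$ are given by
\begin{equation}
\qq+i\ww=\psi^*\nabla\psi/|\psi| .
\end{equation}
Direct differentiation gives
\begin{equation}
\nabla\times\ww=J/|\psi|,\qquad J={\rm Im}(\partial_x\psi^*\partial_y\psi).
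\end{equation}
We write $\tilde f(\kk)=\int d^2\rr\,e^{-i\kk\cdot\rr}f(\rr)$ and
\begin{equation}
\|\tilde f\|_k^2=\frac{k}{8\pi^2}\int_0^{2\pi}d\phi\,|\tilde f(\kk)|^2,
\end{equation}
where $\phi$ is the polar angle of $\kk$. For a real spatial weight $g$, the compressible ($c$), incompressible ($i$) and quantum pressure ($q$) spectra are respectively~\cite{Nore}
\begin{equation}\label{spectra}
\|\hat\kk\cdot\widetilde{g\ww}\|_k^2,\qquad
\|\hat\kk\times\widetilde{g\ww}\|_k^2,\qquad
\|\widetilde{g\qq}\|_k^2 .
\end{equation}

\subsection{Full spectra and wave spectra}
Let $\chi$ be a fixed smooth window supported in the interior of the box, for example one that equals unity over the condensate. Taking $g=\chi$ in \eref{spectra} gives the \emph{full spectra} $E^{c,i,q}$.

To leave out the vortex cores we choose any radius $\ell>0$. We take the indicator function of the points farther than $2\ell$ from every zero of $\psi$, and convolve it with a fixed smooth nonnegative kernel of unit integral and radius $\ell$. The resulting mask $m$ is zero within $\ell$ of a vortex, and unity at distances beyond $3\ell$ from all vortices. Its spatial derivatives have bounds independent of $\psi$. Taking $g=\chi m$ gives the \emph{wave spectra} $W^{c,i,q}$.

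The exponents found below do not depend on $\ell$. For small $\ell$, only small discs around the vortices are removed. For $\ell\geq L$ there is no spatial masking at all: $W=E$ when the field has no zeros, and $W=0$ otherwise.

Throughout, $f\simeq Ak^{-\lambda}$ means that $k^\lambda f\to A$ as $k\to\infty$. The letters $c$, $C$ and $C_N$ in bounds denote positive constants independent of $k$ and $t$, the integer $N$ is arbitrary, and $k\geq1$.

\section{Vortex creation and annihilation}\label{sec:events}
\subsection{Local structure}
A zero of $\psi$ with $J\neq0$ is \emph{simple}. It is a singly charged vortex, and persists at nearby times. At a zero with $J=0$ but $\nabla\psi\neq0$, we can choose the axes and the global phase so that $\partial_y\psi=0$ and $\partial_x\psi=\alpha>0$. With this zero at the origin of space and time, Taylor expansion gives
\begin{align}\label{fold}
\psi={}&\alpha\left[x+b'y^2+u't+i(by^2+ut)\right]\nonumber\\
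&+O\big[(\rho+|t|)^{3/2}\big],\qquad \rho=(x^2+y^4)^{1/2}.
\end{align}
By \eref{dgpe}, the real coefficients are
\begin{equation}\label{coeff}
b'+ib=\frac{\partial_y^2\psi}{2\alpha},\qquad
u'+iu=\frac{(i+\gamma)\nabla^2\psi}{2\alpha}.
\end{equation}
We call the zero a \emph{fold} if $bu\neq0$. It has two sides in time.

\textbf{Dipole Side:} For $but<0$ there are two vortices of opposite charge, whose separation is $2|ut/b|^{1/2}$ to leading order.

\textbf{Pulse Side:} For $but>0$ there is no nearby zero. There is a rarefaction pulse, whose minimum density is $\alpha^2u^2t^2$ to leading order.

A fold is thus an annihilation or a creation, according to which side comes first. We label folds by $e$, and write $\chi_e$ for the window at the fold. We write $g_e=\chi_em_e$, where $m_e$ is the value at the fold of the mask built from all the \emph{other} zeros. If these are simple, $g\to g_e$ as the fold is approached from the pulse side.

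\subsection{Generic solutions}
We call a solution \emph{generic} if all its zeros are simple except for finitely many folds, which occur at distinct times in $(0,T)$. Generic solutions arise from an open dense subset of the smooth initial conditions whose solutions exist up to time $T$. We show this by a standard transversality argument.

A small perturbation $\varphi$ obeys $\partial_t\varphi=-(i+\gamma)H\varphi+B\varphi$. Here $H=-\nabla^2/2$, and $B$ is a smooth real matrix acting pointwise on the real and imaginary parts. We claim that, by choice of $\varphi(0)$, one can prescribe the value and the first two spatial derivatives of $\varphi(t)$ at finitely many points. For $t=0$ this is clear, and for $\gamma=0$ one solves backwards in time.

If the claim failed for $\gamma,t>0$, some nonzero distribution $z(0)$ supported at those points would be orthogonal to every $\varphi(t)$. The solution of the adjoint equation
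\begin{equation}
\partial_sz=-(\gamma-i)Hz+B^{\rm T}(t-s)z
\end{equation}
would then vanish at $s=t$. It is smooth for $s>0$ and nonzero for small $s$. Following Ref.~\cite{Bardos}, put $\Lambda=(z,Hz)/\|z\|^2$ and $\Delta=\|(H-\Lambda)z\|/\|z\|$. While $z\neq0$,
\begin{align}
\partial_s\Lambda&\le-2\gamma\Delta^2+2\|B\|\Delta\le\|B\|^2/2\gamma,\\
\partial_s\ln\|z\|&\geq-\gamma\Lambda-\|B\| .
\end{align}
Hence $z$ cannot vanish in finite time, which proves the claim.

By compactness, a single family of initial perturbations with finitely many parameters, say $n$, varies $\psi$, $\nabla\psi$ and $\nabla\nabla\psi$ freely at every $(\rr,t)$. By \eref{coeff}, a zero that is neither simple nor a fold imposes at least four independent real conditions on these quantities. Such zeros form a set of dimension at most $n+3-4$ in the space of parameters, position and time. Almost every small perturbation therefore has none. Nonsimple zeros at $t=0$ or $T$ are excluded in the same way, by the count $n+2-3$.

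At a fold, the map $(x,y,t)\mapsto({\rm Re}\,\psi,{\rm Im}\,\psi,J)$ has Jacobian determinant of modulus $2\alpha^4|bu|\neq0$. Folds are thus finite in number and persist under perturbation, and by compactness the generic set is open. To first order, a perturbation shifts the time of a fold by $-{\rm Im}\,\varphi/\alpha u$, so the claim also lets us separate coincident times. The generic set is therefore dense.

\section{Kinetic Energy Spectra of a Single Event}\label{sec:spectra}
\subsection{Scaling functions}
Let $K_0$ and $K_1$ be modified Bessel functions. With $a=Y^2+s$, define
\begin{align}
\Phi_c(s)&=\frac2\pi\int_{-\infty}^\infty dY\,a^2K_0^2(|a|),\label{phic}\\
\Phi_q(s)&=\frac2\pi\int_{-\infty}^\infty dY\,a^2K_1^2(|a|),\\
\Phi_i(s)&=\frac8\pi\int_{-\infty}^\infty dY\,Y^2K_0^2(|a|).\label{phii}
\end{align}

\textbf{Result 1:} \emph{Measure $t$ from a fold of a generic solution, and let $s={\rm sgn}(b)\,ukt$. As $k\to\infty$ at fixed $s>0$,}
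\begin{align}
W^{c,q}&\simeq g_e^2\alpha^2|b|^{-1/2}\,\Phi_{c,q}(s)\,k^{-5/2},\label{scal}\\
W^{i}&\simeq g_e^2\alpha^2|b|^{1/2}\,\Phi_i(s)\,k^{-7/2}.\label{scali}
\end{align}
\emph{The full spectra $E^{c,q}$ obey \eref{scal} for every real $s$, with $\chi_e$ in place of $g_e$. On a fixed time interval around the fold,}
\begin{align}
W^c+W^q+kW^i&\le C_Nk^{-5/2}(1+k|t|)^{-N},\label{boundW}\\
E^c+E^q&\le Ck^{-5/2}(1+k|t|)^{-1/2}.\label{boundE}
\end{align}
\emph{On the dipole side of that interval the wave spectra are $O(k^{-N})$. At times bounded away from all folds, the wave spectra are $O(k^{-N})$ and the full spectra are $O(k^{-3})$. These bounds are uniform in time.}

The rest of this section proves Result 1. Complex conjugation leaves the spectra unchanged, and the proof does not use the direction of time. We may therefore take $b,u>0$.

\subsection{Contributions away from the fold}
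Outside any space-time neighborhood of the folds, $|\psi|$ is bounded below on the support of $m$. Otherwise, points at least $\ell$ from all simultaneous zeros would accumulate at a simple zero, contradicting its persistence. The masked fields are thus uniformly smooth there, and their transforms are $O(k^{-N})$. For small $t<0$ the mask also vanishes on a fixed disc around the fold.

For the full spectra we need the familiar core estimate. Suppose $f$ has bounded support, and its derivatives of each order $j\geq0$ are bounded by $C_jd^{-j}$, where $d$ is the distance to some point. Split $f$ smoothly into pieces on annuli of dyadic radii $R$, and integrate each by parts three times. This gives
\begin{equation}\label{core}
|\tilde f|\le C\sum_RR^2(1+Rk)^{-3}\le C(1+k)^{-2}.
\end{equation}
Near a simple zero $|\psi|\geq cd$, so \eref{core} applies to $\chi\ww$ and $\chi\qq$ and yields spectra that are $O(k^{-3})$.

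This proves the statements following \eref{boundE}. By the triangle inequality for $\|\cdot\|_k$, we may now assume that $g$ is supported in a small fixed disc around the fold.

\subsection{Uniform bounds near the fold}
We assign an order $\nu$ to each field $f$ that we need. The order is $0$ for $gw_x$ and $gq_x$, and $1/2$ for $gw_y$ and $gq_y$. It is $-1/2$ for
\begin{equation}
\Omega=\nabla\times(g\ww)=gJ/|\psi|+\nabla g\times\ww,
\end{equation}
which we need only for $t>0$, through $W^i=k^{-2}\|\tilde\Omega\|_k^2$.

Equation \eref{fold} gives $|\psi|\geq c(\rho+|t|)$ throughout the disc for small $t\geq0$. For $t<0$ the same holds where $\rho\geq D|t|$, with $D$ a large constant. Smoothness and \eref{fold} also give $|\partial_x^j\partial_y^l\psi|\le C_{jl}(\rho+|t|)^{1-j-l/2}$. In these regions the chain rule yields
\begin{equation}\label{symbol}
|\partial_x^j\partial_y^lf|\le C_{jl}(\rho+|t|)^{\nu-j-l/2}.
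\end{equation}

Split $f$ smoothly into a central piece $f_0$, supported in $\rho\le2D|t|$, and pieces $f_R$ supported in $R/2\le\rho\le2R$, where $R=2^jD|t|$ and $j\geq1$. At $t=0$ we omit $f_0$ and take $R=2^j/k$ for all integers $j$. The piece $f_R$ occupies an area of order $R^{3/2}$, so integration by parts with \eref{symbol} gives
\begin{equation}\label{piece}
|\tilde f_R|\le C_NR^{\nu+3/2}(1+R\kappa)^{-N},\qquad\kappa=|k_x|+k_y^2 .
\end{equation}
For $t>0$ the central piece obeys the same bound with $R=Dt$. Since $\nu+3/2>0$, the sum of these bounds is at most $C_N\kappa^{-\nu-3/2}(1+\kappa|t|)^{-N}$.

On the circle $|\kk|=k$ we have $\kappa\geq k/2$, and hence $3\kappa\geq k+k_y^2$. On each half circle, write the angle from the $\pm x$ axis as $Q/\sqrt k$. Then $k\,d\phi=\sqrt k\,dQ$ and $|k_y|\geq2\sqrt k|Q|/\pi$. The pieces considered so far contribute at most
\begin{equation}\label{outer}
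C_N\,[k(1+Q^2)]^{-\nu-3/2}(1+k|t|)^{-N}
\end{equation}
to $|\tilde f|$. Their squared norm is thus at most $C_Nk^{-2\nu-5/2}(1+k|t|)^{-N}$, which proves \eref{boundW}.

For $t<0$ the central piece contains the two vortices. In the variables $x/|t|$ and $y/|t|^{1/2}$, the function $\psi/|t|$ converges with all spatial derivatives, as $t\to0$, to a polynomial with two simple zeros. Thus \eref{core} applies uniformly to $f_0/|t|^\nu$ in these variables. Undoing the scaling and using $|t|\le1$, we find
\begin{equation}\label{inner}
|\tilde f_0|\le C|t|^{\nu+3/2}\big(1+k|t|+|kt|^{1/2}|Q|\big)^{-2}.
\end{equation}
Integration over $Q$ gives $\|\tilde f_0\|_k^2\le C|t|^{2\nu+5/2}(1+k|t|)^{-3}$. Together with \eref{outer}, this proves \eref{boundE}.

\subsection{The scaling limit}
Now fix $\tau=kt$. The bounds above show that the fields with $\nu=1/2$ have squared norm $O(k^{-7/2})$, so they do not contribute to \eref{scal}. Put $x=X/k$ and $y=Y/\sqrt k$. By \eref{fold}, $k\psi\to\alpha(X_1+ia)$ with all spatial derivatives, where
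\begin{equation}
X_1=X+b'Y^2+u'\tau,\qquad a=bY^2+u\tau .
\end{equation}
Therefore $k^\nu f\to g_eF$ almost everywhere, with $g_e$ read as $\chi_e$ for the full spectra. For $f=gw_x$, $gq_x$ and $\Omega$ respectively,
\begin{equation}\label{model}
F=\frac{-\alpha a}{\sqrt{X_1^2+a^2}},\quad
\frac{\alpha X_1}{\sqrt{X_1^2+a^2}},\quad
\frac{2\alpha bY}{\sqrt{X_1^2+a^2}}.
\end{equation}

In the new variables the partition of $f$ is independent of $k$. Each piece converges boundedly on a bounded set, so its transform converges uniformly. The bound \eref{piece} allows us to sum the limits. The rescaled wavevector tends to $(\pm1,Q)$, so
\begin{equation}
k^{\nu+3/2}\tilde f\to g_e\tilde F(\pm1,Q),
\end{equation}
where $F$ is transformed as a tempered distribution. By \eref{outer} and \eref{inner}, the convergence is dominated by a square integrable function of $Q$.

Let $F^\sharp(Y)$ be the transform of $F$ in $X$ alone, at unit wavenumber. Parseval's theorem in $Q$ gives
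\begin{equation}\label{parseval}
k^{2\nu+5/2}\|\tilde f\|_k^2\to\frac{g_e^2}{2\pi}\int dY\,|F^\sharp(Y)|^2 .
\end{equation}
The factor $\hat k_x$ in the compressible spectrum does not change this limit, because $|\hat k_x|\to1$ at fixed $Q$.

Finally, $(X^2+a^2)^{-1/2}$ has transform $2K_0(|k_xa|)$. Using this and its derivative in $k_x$, the three values of $|F^\sharp|$ are
\begin{equation}
2\alpha|a|K_0(|a|),\quad2\alpha|a|K_1(|a|),\quad4\alpha b|Y|K_0(|a|).
\end{equation}
The coefficients $b'$ and $u'$ enter only the phase of $F^\sharp$. Substituting in \eref{parseval} and rescaling $Y$ by $\sqrt b$ gives \eref{scal} and \eref{scali}. This completes the proof.

\section{Power Laws and Intermittency}\label{sec:laws}
\subsection{Time-averaged spectra}
An overbar denotes the time average over $[0,T]$.

\textbf{Result 2:} \emph{For every generic solution of the dGPE,}
\begin{equation}\label{main}
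\overline{W^c}\simeq Ak^{-7/2},\qquad\overline{W^q}\simeq\tfrac73Ak^{-7/2},
\end{equation}
\emph{and $\overline{W^i}\simeq A_ik^{-9/2}$. The amplitudes are}
\begin{equation}\label{amp}
A=\frac{C_0}{T}\sum_e\frac{g_e^2\alpha_e^2}{|u_e||b_e|^{1/2}},\quad
A_i=\frac{C_1}{T}\sum_e\frac{g_e^2\alpha_e^2|b_e|^{1/2}}{|u_e|},
\end{equation}
\emph{with the universal constants}
\begin{align}
C_0&=\frac{32\sqrt2\,\Gamma(7/4)^4}{15\pi^{3/2}}\approx0.387,\\
C_1&=\frac{32\sqrt2\,\Gamma(5/4)^4}{9\pi^{3/2}}\approx0.610 .
\end{align}

For all sufficiently small $\ell$ every $m_e$ equals one. The amplitudes are then independent of the mask, and are positive as soon as one event occurs inside the window.

To prove Result 2, change variable to $s$ near each fold, so that $|dt|=ds/(|u_e|k)$. The bound \eref{boundW} allows us to take the limits \eref{scal} and \eref{scali} under the integral over $s>0$. All other times contribute $O(k^{-N})$. It remains to integrate the scaling functions. Using $a$ in place of $s$, the variable $Y$ ranges over $|Y|<\sqrt a$, so
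\begin{align}
\int_0^\infty ds\,\Phi_{c,q}&=\frac4\pi\int_0^\infty da\,a^{5/2}K_{0,1}^2(a),\label{intc}\\
\int_0^\infty ds\,\Phi_i&=\frac{16}{3\pi}\int_0^\infty da\,a^{3/2}K_0^2(a).
\end{align}
For $\sigma>2j$ we have~\cite{GR}
\begin{equation}
\int_0^\infty\! da\,a^{\sigma-1}K_j^2=\frac{2^{\sigma-3}}{\Gamma(\sigma)}\,
\Gamma(\tfrac\sigma2)^2\,\Gamma(\tfrac\sigma2+j)\,\Gamma(\tfrac\sigma2-j).
\end{equation}
Setting $j=0$ and $\sigma=7/2$ or $5/2$ gives $C_0$ or $C_1$. Changing $j$ from $0$ to $1$ multiplies the integral by $\sigma/(\sigma-2)$, which is $7/3$ at $\sigma=7/2$. This proves Result 2.

\subsection{Intermittency}
\textbf{Result 3:} \emph{For every generic solution and every $p>0$,}
\begin{align}
\overline{(W^c)^p}&\simeq A^{(p)}k^{-1-5p/2},\label{moments}\\
A^{(p)}&=\frac1T\sum_e\frac1{|u_e|}\left(\frac{g_e^2\alpha_e^2}{|b_e|^{1/2}}\right)^{p}\int_0^\infty ds\,\Phi_c^p .
\end{align}
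\emph{For $p>2$ the full spectrum $E^c$ obeys the same law, with $\chi_e$ in place of $g_e$ and the integral taken over the whole line. Its mean is $O(k^{-3})$, but if any $\chi_e\neq0$ then}
\begin{equation}\label{nogo}
k^{7/2}\,\overline{E^c}\to\infty .
\end{equation}

Equation \eref{moments} follows by the same change of variable as Result 2, with $N>1/p$ in \eref{boundW}. For the full spectrum, the $p$th power of \eref{boundE} is integrable in $s$ when $p>2$. Times away from the folds contribute $O(k^{-3p})$, which is then negligible. Integrating \eref{boundE} itself over time gives the $O(k^{-3})$ bound. Lastly, $\int_{-\infty}^\infty\Phi_c\,ds=\infty$, because the $s$ integral of the integrand in \eref{phic} is a positive constant independent of $Y$. Fatou's lemma then gives \eref{nogo}.

Table~\ref{tab} collects the exponents.

\begin{table}[t]
\begin{tabular}{l|c|c}
\hline
Quantity & One event (fixed $kt$) & Time average\\
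\hline\hline
$W^c$, $W^q$ & $5/2$ & $7/2$\\
$W^i$ & $7/2$ & $9/2$\\
$(W^c)^p$, $p>0$ & $5p/2$ & $1+5p/2$\\
$(E^c)^p$, $p>2$ & $5p/2$ & $1+5p/2$\\
\hline
\end{tabular}
\caption{Exact UV exponents $\lambda$, for decay as $k^{-\lambda}$.}
\label{tab}
\end{table}

\subsection{Ensemble-averaged spectra}
Result 2 concerns one trajectory over a finite time. We now show that the law also holds for ensembles, including stationary ones, with no genericity assumption.

Let $\psi$ be a random superposition of a finite set of plane waves that includes the five with $|\kk|\le2\pi/L$. We assume only that the complex amplitudes have a continuous joint probability density $P$ that decays faster than any power. This covers nondegenerate Gaussian waves, with or without a condensate, and the thermal equilibrium of the stochastic projected GPE~\cite{Blakie} in the box. It also covers the stirred dGPE projected onto these modes, at any fixed time, if the initial density is continuous with compact support.

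\textbf{Result 4:} \emph{For every smooth real band filter $h$ with compact support in $(0,\infty)$, as $k_0\to\infty$,}
\begin{equation}\label{ens}
k_0^{5/2}\!\int dk\,h^2(k/k_0)\langle W^c\rangle\to\mathcal A\int dk\,h^2(k)\,k^{-7/2}.
\end{equation}
\emph{The same holds for $W^q$ with amplitude $7\mathcal A/3$. Here}
\begin{equation}\label{rice}
\mathcal A=2C_0\int d^2\rr\,\big\langle g_e^2\alpha^6|b|^{1/2}\,\delta^2(\psi)\,\delta(J)\big\rangle
\end{equation}
\emph{is finite. It is positive if $P>0$ everywhere and $\chi\not\equiv0$.}

Equation \eref{rice} is an integral of the Rice type, as used to count topological events in random waves~\cite{BerryDennis,Hannay}. Its precise meaning is given in the proof.

\emph{Coordinates.} By Parseval's theorem,
\begin{equation}\label{band}
\int dk\,h^2(k/k_0)W^c=\frac12\int d^2\rr\,|I(\rr)|^2,
\end{equation}
where
\begin{equation}
I(\rr)=\int d^2\rr'\,\mathbf G(\rr')\cdot(g\ww)(\rr-\rr'/k_0)
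\end{equation}
and $\tilde{\mathbf G}=h(k)\hat\kk$. The kernel $\mathbf G$ decays rapidly, and all its moments vanish. Points outside a neighborhood of the support of $\chi$ contribute $O(k_0^{-N})$ to the mean of \eref{band}. We fix any other point and take it as the origin. The bounds below are uniform in this choice.

The field is specified by $\psi_0=\psi(0)$, by $\nabla\psi(0)$, and by a remainder $\varphi$ that vanishes with its gradient at the origin. The singular value decomposition gives
\begin{equation}
\nabla\psi(0)=\alpha e^{i\theta}(\mathbf e_x+i\epsilon\,\mathbf e_y),\qquad|\epsilon|\le1,
\end{equation}
in axes rotated by some angle $\vartheta$. Its Jacobian is proportional to $\alpha^3(1-\epsilon^2)$, and $J=\alpha^2\epsilon$. The volume element for the amplitudes is therefore
\begin{equation}
(1-\epsilon^2)\,d^2\psi_0\,dJ\,d\mu,\qquad d\mu\propto\alpha\,d\alpha\,d\theta\,d\vartheta\,d\varphi .
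\end{equation}
The average in \eref{rice} means integration with $P\,d\mu$ at $\psi_0=J=0$. We substitute
\begin{equation}
\psi_0=\alpha e^{i\theta}(X+ia)/k_0,\qquad\epsilon=S/\sqrt{k_0},
\end{equation}
so that $d^2\psi_0\,dJ=k_0^{-5/2}\alpha^4\,dX\,da\,dS$. This supplies the power of $k_0$ in \eref{ens}.

\emph{Domination.} Let $M=1+\|\psi\|_{C^3}$ and $z=k_0|\psi_0|=\alpha|X+ia|$. Within the distance $d=|\psi_0|/2M$ of the origin, $|\psi|\geq|\psi_0|/2$, so the second derivatives of $g\ww$ are at most $CM/d^2$. Also $|g\ww|\le CM$ everywhere, and its gradient at the origin is at most $CM/d$. Thus $g\ww$ differs from its linear Taylor polynomial by at most $CM|\rr|^2/d^2$ on the whole plane. The kernel $\mathbf G$ annihilates that polynomial, so
\begin{equation}\label{Ibound}
|I|\le CM^3(1+z)^{-2}.
\end{equation}

Suppose that $\alpha^2S^2\geq4Mz$, that is, $\alpha^2\epsilon^2\geq4M|\psi_0|$. Regard $\nabla\psi(0)$ as a real matrix, whose smallest singular value is $\alpha|\epsilon|$. By Taylor's theorem, the map $\rr\mapsto\rr-[\nabla\psi(0)]^{-1}\psi(\rr)$ sends the disc of radius $2|\psi_0|/(\alpha|\epsilon|)\le|\psi_0|^{1/2}$ into itself. By Brouwer's theorem, $\psi$ has a zero in this disc. If $|\psi_0|\le\ell^2/4$, the mask therefore vanishes within $\ell/2$ of the origin, and $|I|\le CMk_0^{-2}$. If $|\psi_0|>\ell^2/4$, then \eref{Ibound} gives $|I|\le CM^3k_0^{-2}$. Such fields contribute only $O(k_0^{-4})$ to $\langle|I|^2\rangle$.

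For the remaining fields $1+\alpha^2S^2\le4M(1+z)$, so
\begin{equation}
|I|^2P\le\frac{C_N(1+\alpha+\|\varphi\|)^{-N}}{(1+z)^3(1+\alpha^2S^2)} .
\end{equation}
The right side is independent of $k_0$ and is integrable with respect to $\alpha^4\,dX\,da\,dS\,d\mu$. We may thus take the limit under the integral.

\emph{The limit.} As $k_0\to\infty$ with the new variables fixed, $\psi$ tends to a field $\psi_*$ with $\psi_0=J=0$. For $\mu$-almost every $\psi_*$, we have $b\neq0$ and all other zeros are simple. To see this, add $\beta\varphi_0$ to $\psi_*$, where $\beta$ is complex and, in the axes of the box,
\begin{equation}
\varphi_0=2-\cos(2\pi x/L)-\cos(2\pi y/L).
\end{equation}
The zeros away from the origin solve $-\psi_*/\varphi_0=\beta$, so they are simple for almost every $\beta$ by Sard's theorem. The coefficient $b$ vanishes only on a line in the $\beta$ plane.

Near the origin, $|\psi_*|\geq c\rho$ and $|\psi-\psi_*|\le C[k_0^{-1}+(\rho/k_0)^{1/2}]$. Any nearby zero of $\psi$ therefore has $\rho=O(k_0^{-1})$. On that scale, with $x=X'/k_0$ and $y=Y/\sqrt{k_0}$,
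\begin{equation}
\frac{k_0\psi}{\alpha e^{i\theta}}\to X+X'+b'Y^2+i(a+SY+bY^2),
\end{equation}
together with its derivatives. If $S^2>4ab$, the limit has two simple zeros. The mask then vanishes near the origin for large $k_0$, and $I\to0$.

If $S^2<4ab$, there is no nearby zero, so $g\to g_e$. Then $\ww(\rr'/k_0)$ tends boundedly to $-\alpha a\,\mathbf e_x[(X+x')^2+a^2]^{-1/2}$. This depends on one coordinate only, and Parseval's theorem in $X$ gives
\begin{equation}
\frac12\int dX\,|\lim I|^2=\frac{2g_e^2\alpha^2}{\pi}\int dk\,h^2a^2K_0^2(k|a|).
\end{equation}
The allowed values of $S$ fill an interval of length $4\sqrt{ab}$, and $a$ must have the sign of $b$. Integrating over $S$ and $a$ with \eref{intc} gives
\begin{equation}
2C_0\,g_e^2\alpha^2|b|^{1/2}\int dk\,h^2k^{-7/2}.
\end{equation}
Integration with $\alpha^4P\,d\mu\,d^2\rr$ now yields \eref{ens} and \eref{rice}. For $W^q$ we apply the scalar filter $h$ to $g\qq$. The bounds are unchanged and $K_1$ replaces $K_0$, which gives the factor $7/3$.

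For positivity, note that $\sin(2\pi x/L)+i\varphi_0$ has a single zero, at which $J=0$ and $\alpha b\neq0$. The same is true of all nearby fields with $\psi_0=J=0$, since the bound $|\psi_*|\geq c\rho$ is locally uniform. These fields have $m_e=1$ and form a set of positive $\mu$-measure. This completes the proof.

\section{Discussion and Conclusions}\label{sec:discussion}
\subsection{Weak-Wave Spectra}
The law derived here does not come from a wave cascade. In Result 4 the wavefunction has no Fourier components at all at the wavenumbers concerned, and the ensemble may be in equilibrium. The tail arises because $\ww$ depends singularly on $\psi$ where the density is small.

Nor can the law be found by expanding in the wave amplitude. Let $\psi=1+\varepsilon\zeta$, with $\zeta$ a nondegenerate centered Gaussian field. Only fields with a zero enter \eref{rice}, and these have $\max|\zeta|\geq1/\varepsilon$. Hence $0<\mathcal A\le e^{-c/\varepsilon^2}$ for small $\varepsilon$.

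The quantum pressure separates the two mechanisms. For a linear wave $\psi=1+\psi_1+i\psi_2$ we have $\qq=\nabla\psi_1$ and $\ww=\nabla\psi_2$. Averaged over its phase, a Bogoliubov mode satisfies $k^2|\tilde\psi_2|^2=(k^2+4)|\tilde\psi_1|^2$. Weak random-phase waves with any spectrum therefore have, to leading order,
\begin{equation}
E^q/E^c=k^2/(k^2+4)<1,
\end{equation}
whereas folds give $7/3$ for the mean wave spectra.

\subsection{Stirring Regimes}
Two observations of Ref.~\cite{Reeves} agree qualitatively with our results. The first is that the fitted exponent passes briefly through $7/2$ at each annihilation in the dipole regime. By Result 1, a fit to the full spectrum in a high band gives $5/2$ at the event. The fitted exponent then grows with $s$ past $7/2$, because $\Phi_c\sim\sqrt{\pi/2}\,s\,e^{-2s}$ at large $s$.

The second is that the law is steadiest in the oblique soliton regime, where annihilation is frequent. Result 3 gives
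\begin{equation}
\overline{(W^c)^2}\Big/\big(\overline{W^c}\big)^2\simeq k/k_*,\qquad k_*=A^2/A^{(2)}.
\end{equation}
For identical events occurring at rate $\mathcal R$, the wavenumber $k_*$ is proportional to $\mathcal R/|u|$. More frequent events thus move the strong intermittency to higher wavenumbers.

\subsection{Limits of the Comparison}
Reference~\cite{Reeves} fitted the full spectrum over $2\le k\xi\le10$. Our results hold as $k\to\infty$, and we have not shown that the pulses dominate the full spectrum in that finite range. Indeed, \eref{nogo} shows that the vortex dipoles must eventually dominate its mean, so a $-7/2$ slope in the mean full spectrum cannot continue indefinitely.

Whether folds account for the measured slope can be tested with simulation data. One would mask the cores, check the ratio $7/3$, and compare the amplitude with \eref{amp}, using \eref{coeff} at each event. Our results do not address the infrared $k^{-3/2}$ and $k^{-5/3}$ ranges.

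\subsection{Conclusions and Outlook}
We have shown that vortex creation and annihilation give the compressible spectrum outside the vortex cores an exact $k^{-7/2}$ tail. The exponent, the quantum pressure ratio and the intermittency exponents are independent of the trap, the stirring and the damping. These enter only through the number of events and the three local coefficients $\alpha$, $b$ and $u$ of each.

Two questions remain. Corrections at finite $k$ would show where the asymptotic range begins. In three dimensions, the estimate of the Introduction applied to collapsing vortex rings suggests a $k^{-4}$ wave spectrum, which we have not proved.

\end{document}
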